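# Almost-Optimal Oracles for Approximate Maximum Flow in Directed Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an oracle that, given two vertices $s,t$ of a directed planar graph, returns a $(1+\varepsilon)$-approximation of the maximum $s$-to-$t$ flow value. For any fixed $\varepsilon,\eta>0$ and polynomially bounded integer capacities, it takes $O(n^{1+\eta})$ space and answers queries in polylogarithmic time. The best previous approximate oracle has near-linear size but $\tilde O(n^{3/4})$ query time [SODA 24]. To our knowledge, no oracle of subquadratic size had polylogarithmic query time, for any constant approximation factor.

## 1 Introduction

A basic question about a network is how much can be sent from one node to another. A *flow oracle* is a data structure that reports the maximum flow value $\mathrm{flow}(s,t)$ for any query pair. As with distance oracles, the goal is nearly linear space and nearly constant query time. We study directed planar graphs, and first review the related work.

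**Flow oracles for undirected graphs.** A Gomory–Hu tree [GH61] encodes all flow values in linear space, and it yields short labels [KKKP04]. In planar graphs it can be built in near-linear time [BSW15]. See [FGMPP26] for recent work on dynamic planar graphs. Directed graphs have no such trees [Ben95].

**Flow oracles for directed planar graphs.** One flow value can be computed in $O(n\log n)$ time [BK09], and all values for one source in $O(n\log^3n)$ time [ŁNSW12]. The first nontrivial oracles, and the closest work to ours, are due to Karczmarz [Kar24]. He gave an exact oracle with subquadratic space and sublinear query time, and an approximate oracle with near-linear preprocessing and $\tilde O(n^{3/4})$ query time.

**Reachability and approximate distances in directed planar graphs.** Deciding whether $\mathrm{flow}(s,t)>0$ is the reachability problem. Thorup [Tho04] solved it, as well as $(1+\varepsilon)$-approximate distances, with $\tilde O(n)$ space and $\tilde O(1)$ query time. Boneh, Chechik, Golan, Mozes and Weimann [BCGMW25] obtained such bounds, in the form of labels, in the presence of a failed vertex. They do not consider flows.

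**Remaining research questions.** Reachability and approximate distances thus have almost optimal oracles, while approximate flows have needed polynomial query time. Is this gap inherent? Can approximate flow queries be answered in polylogarithmic time with almost linear space?

**Our results.** We show that they can.

**Theorem 1.1.** *Let $G$ be an $n$-vertex directed planar graph with integer capacities at most $M$. Let $\varepsilon,\eta\in(0,1)$ and $\Lambda=(\varepsilon^{-1}\log n)^{O(1/\eta)}$. There is an oracle of $O(n^{1+\eta}\Lambda\log(nM))$ words that, given $s\ne t$, returns in $O(\Lambda\log(nM))$ time a value between $\mathrm{flow}(s,t)$ and $(1+\varepsilon)\,\mathrm{flow}(s,t)$.*

For fixed $\varepsilon$ and polynomial $M$, taking $\eta=\sqrt{\log\log n/\log n}$ gives $n^{1+o(1)}$ space and $n^{o(1)}$ query time. We do not achieve $\tilde O(n)$ space together with polylogarithmic query time. Our preprocessing is polynomial, whereas that of the approximate oracle of [Kar24] is near-linear.

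## 2 Technical Overview

### 2.1 Challenges in extending [BCGMW25]

In the dual graph, $s$ and $t$ are faces, and a minimum cut is a shortest directed cycle with $s$ on its left and $t$ on its right (see, e.g., [Eri10]). Each of $s$ and $t$ therefore acts like a failure, since it rules out the paths that pass it on the wrong side.

The *Find the First* framework of [BCGMW25], which builds on [Tho04], follows a path through separators of length zero and keeps only the earliest vertex reachable on each within each budget. Three obstacles stand in the way of using it here.

1. A cycle has no known vertex from which to start.
2. It may weave backwards along a separator many times. The arcs on one side are constrained by $s$ and those on the other by $t$.
3. A separator may spiral around $s$, so that moving along it changes the number of turns around $s$.

### 2.2 High level overview of the oracle

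**Good crosses and bad crosses.** The *Good Cross – Bad Cross* idea of [BCGMW25] says that when two short paths cross, either one exchange of their parts is almost free, or the other exchange is shorter by $\varepsilon$ times the budget. The second event can recur only $O(1/\varepsilon)$ times.

We apply this to cuts. Either the intersection of two cuts is almost as cheap as the first, or their union is noticeably cheaper than the second. We use $O(1/\varepsilon)$ nested cuts around $s$, one for each budget, chosen to be minimal in the manner of important separators [Mar06]. This rules out bad crosses and gives $\tilde O(1)$ starting vertices, which we call *anchors*.

**Guards.** We assign a single face, its *guard*, to each dyadic interval of a separator. For every face $v$, the separator splits into few intervals. Each interval can either be skipped cheaply, or has the property that short arcs avoiding the guard also avoid $v$. Weaving can then be tabulated for guards rather than for query pairs. The choice of guards is inspired by the smallest byways of [BCGMW25].

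**Spirals.** A turn of a spiral that can be closed cheaply gives a short directed cycle. If such a cycle separates $s$ from $t$, we use it as the separator. Otherwise we reroute the cut so that it contains few such turns.

The proofs use these ideas of [BCGMW25] but none of its theorems.

## 3 Preliminaries

We assume that $\varepsilon$ is below a small constant and that $\eta\ge1/\log n$. We prove the ratio $1+O(\varepsilon)$.

**The dual graph.** Triangulate $G$ with edges of capacity zero. Replace every vertex by a cycle whose edges have, in both directions, capacity exceeding the sum of the original capacities. Multiply all capacities by $N=\Theta(n/\varepsilon)$ and add $1$ to each. A scaled flow value changes by at most $\varepsilon N$, so it suffices to approximate the new values. An estimate below $N$ means that the flow was zero.

The dual $D$ is a simple triangulation of size $O(n)$, and $s,t$ are faces of $D$. Each edge has two *darts*. The length $\ell(d)$ of a dart is the capacity from its left face to its right face.

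For a set $X$ of faces, $\partial X$ is the set of darts whose left face is in $X$ and whose right face is not. Its *cost* $\ell(\partial X)$ is a cut function, hence submodular. We call $X$ a *bond* if both it and its complement are connected. Then $\partial X$ is a simple directed cycle. We write $\mathrm{opt}=\mathrm{flow}(s,t)$, which is attained by a bond.

**Winding.** As in [KNK93], we use the distances from a root as potentials. Lengths stay nonnegative, closed walks keep their lengths, and the darts of a shortest-path out-tree $T$ get length zero. Moving *forward* along $T$ is therefore free. We order the vertices of a directed path from first to last.

The duals of the non-tree edges form the *co-tree*, a tree on the faces with maximum degree 3. The *slit* is the co-tree path from $s$ to $t$. The *winding* $w(\cdot)$ of a walk is the number of its darts that the slit crosses from left to right, minus the number it crosses from right to left.

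Tree edges have winding zero, and $w(\partial X)=[s\in X]-[t\in X]$. A simple closed curve has winding $-1$, $0$ or $1$.

A *route* is a walk together with any number of closed walks. A closed route splits into simple cycles, so

$$\text{a closed route of winding }k\ge1\text{ has length at least }k\cdot\mathrm{opt}.\tag{1}$$

**Pieces.** A *piece* $R$ is a subtree of the co-tree, identified with its faces. Its *inner edges* are the edges of $D$ dual to its edges. Its *border edges* are those dual to the co-tree edges leaving it. We write $V(R)$ for the $O(|R|)$ vertices of its faces.

Any piece can be split recursively into single faces, removing one co-tree edge at a time, with depth $O(\log n)$ and with every subpiece incident to $O(1)$ removed edges. This is standard: alternate between balancing faces and balancing removed edges (cf. [Fre85]).

**Skeletons.** A *skeleton* consists of a vertex $K_0$, directed paths $P_1,P_2,\dots$ of $T$ called *curves*, and non-tree edges called *links*. The curve $P_i$ starts in $K_{i-1}$ and is otherwise disjoint from it, and $K_i=K_{i-1}\cup P_i$. The links have both ends in the final tree $K$. Our skeletons have at most $L=O(1/\eta)$ curves and links.

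Removing the links splits the co-tree into pieces called *rooms*. These are the faces of the plane graph formed by $K$ and the links. We cut each room open into a closed disc. Its boundary consists of links and of $O(L)$ *sides*, each a subpath of a curve, possibly a single vertex.

An *excursion* of $P_i$ is a walk with both ends on $P_i\setminus K_{i-1}$ and no interior vertex in $K_i$, other than a forward dart of $P_i$. Consider a simple excursion from $y$ back to $x<y$, where $y$ is not the last vertex of $P_i$. Its *base* is $P_i[x,y]$, and together they form a directed cycle.

- It is a *left bubble* if it leaves and enters $P_i$ on the left. It *encloses* the faces to the left of its cycle. Its winding is negative only if it encloses $t$. A reversed dart of $P_i$ counts as a left bubble that encloses nothing.
- A *right bubble* is symmetric. Its winding is negative only if it encloses $s$.
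- Otherwise it is a *wrap*, and its cycle separates the two ends of $P_i$.

## 4 The Oracle

### 4.1 Reduction into simpler problems

We build a structure for each power of two $\lambda$ up to the total capacity, and return the smallest estimate. Every estimate will be at least $\mathrm{opt}$. Accuracy is needed only for the scale with $\lambda/2<\mathrm{opt}\le\lambda$. Fix $\lambda$ and let $\tau_0=\varepsilon\lambda/L$.

**Lemma 4.1 (anchors).** *Each face $v$ can be assigned a set $A(v)$ of $O(\varepsilon^{-3}\log n)$ vertices with the following property. If $\lambda/2<\mathrm{opt}\le\lambda$, then some simple cycle of winding $1$ and length at most $\mathrm{opt}+4\varepsilon\lambda$ meets $A(s)\cup A(t)$.*

A closed walk $\Gamma$ with a designated start is *tame* for a skeleton if:

- it has positive winding and length less than $2\,\mathrm{opt}$;
- every closed subwalk has positive winding;
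- for each curve, it contains only $O(L)$ wraps of length at most $\tau_0$.

**Lemma 4.2 (search).** *For a skeleton, there are structures of two kinds.*

- *For a curve $P_i$ and a set $S_i$ of faces, a curve structure of size $O((|P_i|+|S_i|)\Lambda)$. It does not depend on later curves.*
- *For a room $F$ and a piece $S\subseteq F$, a room structure of size $O(|S|\Lambda)$. Here $S$ has $O(1)$ border edges other than links, and $V(S)$ contains the boundary of $F$. The structure supports the vertices of $V(S)$, and any other vertex of $F$ for $O(\Lambda)$ extra space.*

*Suppose that $s,t$ lie in different rooms, in the pieces $S$ of those rooms, and in every $S_i$, and that $S=F$ for all other rooms. Given a supported vertex $a$, one can compute in $O(\Lambda)$ time an estimate that is at least $\mathrm{opt}$. If $\lambda/3\le\mathrm{opt}\le\lambda$ and $\Gamma$ is a tame walk starting at $a$, the estimate is at most $\ell(\Gamma)+O(\varepsilon\lambda)$.*

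We prove these lemmas in Sections 5 and 6.

### 4.2 Proof of Theorem 1.1

**Stages.** Split the co-tree recursively. A piece is *major* if its depth is a multiple of $\lceil\eta\log n\rceil$. Every major piece $R$ gets a skeleton in which it is a room. For the whole co-tree, this is just the root of $T$.

A *stage* of $R$ extends its skeleton by $O(1)$ links. There are two kinds.

1. For each piece $R'\subset R$ at the next major depth, add the border edges of $R'$ that are inside $R$. The result is the skeleton of $R'$.
2. For each non-leaf piece whose nearest major ancestor (possibly itself) is $R$, add the edge that splits that piece.

For each endpoint of a new link in turn, add as a curve the part of its root path from the current tree onwards. New curves and new rooms lie inside $R$. The stage stores a curve structure with $S_i=R$ for each new curve, and a room structure with $S=F$ for each new room. Every face stores its anchors.

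**Short cycles.** For each new curve $P_i$, choose a maximal family of vertex-disjoint cycles, each formed by a wrap of length at most $\tau_0$ and its base. These cycles lie inside $R$. They all separate the ends of $P_i$, so they are nested. Call them $Z_1,\dots,Z_m$ in order along $P_i$. They divide the faces of $R$ into $m+1$ *zones*, and every face stores its zone.

Take a balanced binary search tree on $Z_1,\dots,Z_m$ whose leaves are the zones. Consider the node of a cycle $Z$. The zones below it form a *region*, bounded by at most two other cycles of the family.

For $Z$ and these two cycles, set the lengths of the darts of their wraps to zero. Give each interior vertex of these wraps its predecessor on the wrap as its new parent. The parents of the vertices of $K_i$ are unchanged, so this is again a spanning out-tree of length zero.

Now $Z$ without its last dart is a curve, and that dart is a link. We use them as a new skeleton. Its rooms are the two sides of $Z$, and its curve has no wraps. The part of the region on either side of $Z$ is a piece of the new co-tree with $O(1)$ border edges.

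We store the structures of Lemma 4.2 for this skeleton, with the region as $S_1$ and its two parts as the pieces $S$. Each face of the region also stores the extra data that supports its own anchors.

**Size.** Regions at the same depth of a search tree are disjoint, and $|Z|$ is at most proportional to the size of its region. A stage of $R$ therefore takes $O(|R|\Lambda)$ space. There are $O(n^\eta)$ stages of $R$, major pieces of equal depth are disjoint, and there are $O(1/\eta)$ major depths. The total is $O(n^{1+\eta}\Lambda)$ per scale.

**Decoding and Correctness.** Find the piece whose split separates $s$ from $t$. Its stage gives a skeleton with $L=O(1/\eta)$ curves, in which $s$ and $t$ lie in different rooms. Both lie in every set $S_i$. For the accuracy bound, assume $\lambda/2<\mathrm{opt}\le\lambda$, and let $\Gamma$ be the cycle of Lemma 4.1, started at its anchor.

*When $s$ and $t$ are in different zones of some curve.* Use the structure of the cycle $Z$ at the lowest common ancestor of their zones. Run the search from every vertex of $A(s)\cup A(t)$, and add $3\tau_0$ to the best estimate.

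The modified lengths shorten a simple cycle by at most $3\tau_0$, so the result is at least $\mathrm{opt}$. The modified optimum lies in $[\lambda/3,\lambda]$. The cycle $\Gamma$ is tame, since it is simple and there are no wraps. The result is therefore at most $\mathrm{opt}+O(\varepsilon\lambda)$.

*When $s$ and $t$ share a zone for every curve.* Use the skeleton of the stage. Run the search from every vertex of $A(s)\cup A(t)$. Also run it from the first vertex $z$ of the base of each cycle that bounds one of these zones. It remains to make $\Gamma$ tame.

Process the curves in order. For each of the at most two cycles $Z$ bounding the zone of $P_i$, let $U$ be the closed side of $Z$ that does not contain the zone. It contains neither $s$ nor $t$, so closed walks in $U$ have winding zero.

If $\Gamma$ meets $U$, it therefore meets $Z$. Cut $\Gamma$ at its visits to $Z$, and close each part with an arc of $Z$. The total winding is unchanged, so some closed part has positive winding. Apart from its ends, that part lies outside $U$.

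Replace $\Gamma$ by the walk that goes from $z$ along $Z$ to this part, follows it, and returns along $Z$ to $z$. The length grows by at most $2\tau_0$. After processing all curves, repeatedly erase closed subwalks of nonpositive winding. The final length is at most $\mathrm{opt}+8\varepsilon\lambda$.

To count wraps, call a subwalk between consecutive visits to $K_i$ a *$K_i$-part*, unless it is a dart of $K_i$. Just after $P_i$ is processed, only $O(1)$ such parts meet its sides $U$. A later replacement creates at most one new $K_i$-part, because its cycle is disjoint from $K_i$. Erasing closed subwalks only deletes, shortens or merges parts. So $O(L)$ parts meet the sides $U$ at the end.

Every wrap of $P_i$ of length at most $\tau_0$ meets one of these sides. Otherwise its cycle would be disjoint from $Z_1,\dots,Z_m$, contradicting maximality. Hence $\Gamma$ is tame, and Lemma 4.2 gives the required estimate. ∎

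## 5 The Anchors (Proof of Lemma 4.1)

Fix a face $r$, and let $X_0$ be an optimal bond with $s\in X_0$ and $t\notin X_0$. We treat the case $r\notin X_0$, which is served by $A(s)$. The other case is served by $A(t)$, by complementing the sets and reversing the capacities. All bonds below contain $s$.

**The nested cuts.** We define sets $H_k$ for $0\le k\le\lceil2/\varepsilon\rceil$, depending only on $s$. The complement of $H_k$ is connected and contains $r$, and

$$\text{every bond contained in }H_k\text{ costs more than }k\varepsilon\lambda.\tag{2}$$

Let $H_0$ consist of all faces but $r$. If no bond in $H_{k-1}$ costs at most $k\varepsilon\lambda$, let $H_k=H_{k-1}$. Otherwise, let $Y_k$ be an inclusion-minimal such bond, and pick a dart $d_k\in\partial Y_k$. Let $H_k$ be $Y_k$ without the left face of $d_k$. Minimality gives (2).

**Uncrossing.** Suppose that $X_{k-1}\subseteq H_{k-1}$ is a bond. If $Y_k$ is undefined, let $X_k=X_{k-1}$. Otherwise let $X_k$ be the component of $X_{k-1}\cap Y_k$ containing $s$. It is a bond, since the complements of $X_{k-1}$ and $Y_k$ are connected and share $r$. It does not contain $t$.

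Adding to $X_{k-1}\cup Y_k$ all components of its complement except that of $r$ gives a bond in $H_{k-1}$ of no greater cost. By (2), the union costs more than $(k-1)\varepsilon\lambda$, so the cross is good. Submodularity gives

$$\ell(\partial X_k)\le\ell(\partial X_{k-1})+\ell(\partial Y_k)-\ell(\partial(X_{k-1}\cup Y_k))\le\ell(\partial X_{k-1})+\varepsilon\lambda.$$

Let $N_k=\partial X_k\setminus\partial X_{k-1}$, which is contained in $\partial Y_k$. Stop if $d_k\in\partial X_k$ or $\ell(N_k)\ge\varepsilon^2\lambda$. If we do not stop, then $X_k\subseteq H_k$, and the cost grew by less than $\varepsilon^2\lambda$.

Until we stop, the cost is thus at most $\mathrm{opt}+3\varepsilon\lambda<2\lambda$. By (2) we must stop, and the final bond costs at most $\mathrm{opt}+4\varepsilon\lambda$.

**The anchors.** Put the tail of every $d_k$ in $A(s)$. For each $k$, there are $O(n)$ choices of $t$ that stop with $\ell(N_k)\ge\varepsilon^2\lambda$, and $\ell(\partial Y_k)\le3\lambda$. A dart of $\partial Y_k$ drawn in proportion to its length lies in any such $N_k$ with probability at least $\varepsilon^2/3$. Hence a greedy choice of $O(\varepsilon^{-2}\log n)$ darts hits all these sets. Add their tails to $A(s)$. ∎

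## 6 The Search (Proof of Lemma 4.2)

Set $b_0=4$ and $b_i=(\varepsilon^{-1}L\log n)^{c_0}\,b_{i-1}$ for a large constant $c_0$. For $1\le i\le L$, let

$$\tau_i=\frac{\varepsilon^2\lambda}{L^2\,b_{i-1}\log^3n},\qquad\delta=\frac{\varepsilon\lambda}{b_L\log n}.$$

A *budget* is a multiple of $\delta$ that is at most $3\lambda$. There are $O(\Lambda)$ budgets. The *dyadic intervals* of a curve are the nodes of a balanced binary tree on its edges.

We use two auxiliary lemmas, proved in Sections 7 and 8.

**Lemma 6.1 (guards).** *Fix a curve $P_i$, a set $S_i$ of faces and $\tau>0$. Each dyadic interval $J$ can be assigned at most one face $g(J)$ so that the following holds. For every $v\in S_i$, the edges of $P_i$ split into $O(\log^2n)$ intervals $I$, each of one of these types:*

- *a single edge;*
- ***cheap:*** *some set $Y$ with $v\notin Y$ and $\ell(\partial Y)\le4\tau$ has all forward darts of $I$ in $\partial Y$;*
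- ***safe:*** *for some dyadic $J\supseteq I$, every left bubble of length at most $\tau$ that has its base in $I$ and encloses $v$ also encloses $g(J)$.*

If $g(J)$ does not exist, no bubble is considered to enclose it. The mirror image of the lemma holds for right bubbles, with $v\in Y$ in the cheap case.

**Lemma 6.2 (rooms).** *There is a room structure, with the size stated in Lemma 4.2, that does the following. Given a supported vertex $p$ of the disc $F$, it lists in $O(\Lambda)$ time tuples $(\sigma,x,\alpha,\omega)$. Each is realized by a walk from $p$ to the vertex $x$ of the side $\sigma$, with length at most $\alpha$ and winding $\omega$.*

*Suppose that $\lambda/3\le\mathrm{opt}\le\lambda$ and $\Gamma$ is tame. Let $W$ be a subwalk of $\Gamma$ in $F$ that uses no link and is simple, except that its ends may coincide on the boundary. Suppose $W$ starts at $p$, or after $p$ on a side through $p$, and ends at $y$ on the side $\sigma$. Then some tuple for $\sigma$ has $x\le y$, $\alpha\le\ell(W)+O(\delta\log n)$ and $\omega=w(W)$.*

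*The symmetric statement holds for walks from a side to $p$, with latest starting vertices.*

### 6.1 The stored data

The curve structure of $P_i$ stores, for each $v\in S_i$, its left and right partitions from Lemma 6.1 with $\tau=\tau_i$.

It also stores a table indexed by dyadic intervals $I\subseteq J\cap J'$, a vertex $y\in I$ and a budget $\alpha$. The entry is the first vertex of $I$ reachable from $y$ within length $\alpha$ using:

- forward darts of $I$;
- left bubbles of length at most $\tau_i$, based in $I$, that do not enclose the left guard of $J$;
- right bubbles of length at most $\tau_i$, based in $I$, that do not enclose the right guard of $J'$.

The room structure is that of Lemma 6.2. In addition, each $v\in S$ stores the minimum cuts, in both directions, between $v$ and the faces outside its room.

**Size.** The table has $O(|P_i|\log^3n)$ entries per budget, so the sizes are as claimed.

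### 6.2 Decoding

For each curve, take the common refinement of the left partition of $t$ and the right partition of $s$, and split it into dyadic intervals. We call these $O(\log^3n)$ intervals *cells*.

A cell is *cheap* if it lies in a cheap interval of either partition. Otherwise, if it lies in a safe interval of both, it is *safe*, with associated intervals $J,J'$. Every remaining cell is a single edge.

A *state* consists of a vertex $p$ on a curve, a budget $\alpha$ and an integer $\omega$. It certifies a route from $a$ to $p$ of length at most $\alpha$ and winding at least $\omega$. For each curve, $\alpha$ and $\omega$, we keep only the first vertex $p$.

A transition moves forward along the curve for free and then does one of the following. Lengths are rounded up to multiples of $\delta$.

1. It switches to another curve at a shared vertex, or traverses a link.
2. It queries a room from the earliest reachable vertex of a side, keeping the tuples with winding in $[-1,2]$.
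3. It jumps from the last vertex of a cheap cell to its first vertex, at length $4\tau_i$ and winding $0$.
4. It applies the table of a safe cell from its earliest reachable vertex, at winding $0$.

All transitions are valid. In transition 3, the set $\partial Y$ without the forward darts of the cell is the required route. Its winding is nonnegative because $t\notin Y$ or $s\in Y$. In transition 4, safety ensures that no left bubble used encloses $t$ and no right bubble used encloses $s$.

If $a\in K$, start at $a$ and finish by moving forward to $a$. Otherwise, start with the tuples of a room query from $a$, and finish with the tuples of the symmetric query to $a$.

Run $O(Lb_L)$ rounds of transitions. Return the least length of a finished route with certified winding at least $1$. If the stored cut out of $s$ or the stored cut into $t$ is smaller, return that instead.

By (1), the estimate is at least $\mathrm{opt}$. There are $O(\Lambda)$ initial windings, and each transition changes the winding by at most 2. So there are $O(\Lambda)$ states, and the time is $O(\Lambda)$.

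### 6.3 Correctness

Let $\Gamma$ be tame. By (1), its winding is exactly 1. We need two observations.

**(a)** Any closed subwalks deleted from $\Gamma$ have total winding 0 or 1. Otherwise they, or the remainder, would contradict (1). Consequently, a subwalk of $\Gamma$, read cyclically, with both ends in $K_i$ and no interior vertex in $K_i$ has winding in $[-1,2]$. To see this, erase its loops and close the resulting path through the tree $K_i$.

**(b)** Each closed subwalk has length at least $\mathrm{opt}$, so any two overlap in time. Hence $\Gamma$ is a concatenation of at most three simple paths. Call their ends *joints*. The start $a$ is a joint.

Suppose that some closed subwalk avoids $K$. It contains a cycle of winding 1 inside the room of $s$ or of $t$, so a stored cut is at most $\ell(\Gamma)$. Assume from now on that there is no such subwalk.

We turn $\Gamma$ into a cyclic sequence of *steps*, handling the curves in order and never removing $a$. After curve $i$ there are at most $b_i$ steps. Each is either *matched* or *open*.

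- A matched step is a forward move, or can be imitated by transition 3 or 4.
- An open step is a subwalk of $\Gamma$ with no interior vertex in $K_i$. Its ends are in $K_i$, unless it is all of $\Gamma$.

Initially we cut $\Gamma$ at its visits to $K_0$.

Let $P=P_i$, and consider an open step that visits $P\setminus K_{i-1}$. The parts before the first and after the last such visit become open steps. The rest consists of forward darts and excursions, and has winding $O(1)$ by (a).

Make open steps of the $O(1)$ excursions that contain a joint or the last vertex of $P$, and cut at the joints on $P$. What remains is $O(1)$ simple paths, which we call *segments*.

**Shortcuts.** Suppose that a segment visits $x$ and later $x'\ge x$, and that the part in between contains an excursion and has winding at most 0. Replace that part by $P[x,x']$. Its winding was exactly 0, since otherwise we would obtain a closed walk of winding at least 2 that contradicts (1). Repeat while possible. Afterwards, every excursion that moves forward has winding 1.

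**Claim 6.3.** *A segment has at most three left bubbles of winding $-1$, and at most three right bubbles of winding $-1$.*

*Proof.* Consider two such left bubbles, first from $y_1$ to $x_1$ and later from $y_2$ to $x_2$. They do not cross and both enclose $t$, so their bases are nested. The part of the segment from $y_1$ to $y_2$ has the same winding as the part from $x_1$ to $x_2$.

By nesting, one of these two parts ends no earlier on $P$ than it starts, and the other ends no later. The former admits no shortcut, so their common winding is positive. The latter closes up by a forward move, so it has length at least $\mathrm{opt}$ by (1).

Four bubbles would give length at least $2\,\mathrm{opt}$. Right bubbles are symmetric. ∎

**Breaks.** An excursion of a segment is a *break* if it is longer than $\tau_0$, is a wrap, moves forward, or has nonzero winding. We count the breaks within the open step under consideration.

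- At most $2\lambda/\tau_0=O(L/\varepsilon)$ excursions are longer than $\tau_0$.
- There are $O(L)$ other wraps, by tameness.
- No other bubble has winding 1, by (1), and $O(1)$ have winding $-1$, by Claim 6.3.
- Each forward excursion has winding 1 and the total winding is $O(1)$. So their number exceeds that of the preceding kinds by at most $O(1)$.

There are thus $O(L/\varepsilon)$ breaks. They become open steps.

**Runs.** Between breaks lie *runs* of bubbles of winding zero, joined by forward moves. Let the $j$-th bubble of a run go from $y_j$ to $x_j$. Since there are no shortcuts,

$$y_{j+1}<y_j,\qquad x_{j+1}<x_j,\qquad y_{j+2}<x_j.$$

So each edge of $P$ is in at most two bases, and the bubbles based in one cell are consecutive. Bubbles on the same side do not cross and are not nested, so they enclose disjoint sets of faces.

We treat each run as follows.

- Bubbles whose bases are not within one cell become open steps. So do those in a cell that is neither cheap nor safe. There are $O(\log^3n)$ of these.
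- The bubbles within a cheap cell are replaced together by transition 3, with forward moves before and after it. This adds at most $4\tau_i$.
- In a safe cell, at most two bubbles enclose the guard of their side. These, and the bubbles longer than $\tau_i$, become open steps. Each block of bubbles between them is matched by transition 4.

Over all open steps there are $O(b_{i-1}L/\varepsilon)$ runs, and at most $2\lambda/\tau_i$ bubbles longer than $\tau_i$. The number of steps is therefore at most $b_i$. The added length is

$$O\big(b_{i-1}\,(L/\varepsilon)\,\tau_i\log^3n\big)=O(\varepsilon\lambda/L).$$

The windings assigned to the steps still sum to 1.

**Following the steps.** After the last curve, every open step is a link or lies in a room. If $a\notin K$, split the step containing $a$ at $a$. Every closed subwalk of $\Gamma$ meets $K$, so Lemma 6.2 applies to each step in a room. By (a), the filter in transition 2 discards none of the steps between two vertices of $K$.

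By induction, after each step the search has a state on the same curve, at a vertex no later than the end of the step, with the same assigned winding. Rounding adds $O(\delta\log n)$ per step. The search therefore finishes with length at most $\ell(\Gamma)+O(\varepsilon\lambda)$. ∎

## 7 The Guards (Proof of Lemma 6.1)

Write $P=P_i$. A *left set* is a set of faces, none of which is incident to an edge of $K_i$ except from the left of $P$. It *covers* an interval $I$ if it contains the left face of each edge of $I$. In that case all forward darts of $I$ lie in its boundary. The faces enclosed by a left bubble form a left set that covers the base and costs the length of the bubble.

A face $u$ is *heavy* on $I$ if some left set of cost at most $2\tau$ covers $I$, but every left set of cost at most $4\tau$ covering $I$ contains $u$. A *threat* to $v$ is a left bubble of length at most $\tau$ that encloses $v$.

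**Claim 7.1.** *Let $Y_1,Y_2$ be the sets enclosed by two threats to $v$, and let $I$ be the smallest interval containing both bases.*

1. *Some left set of cost at most $2\tau$ covers $I$.*
2. *A face $u\notin Y_1\cup Y_2$ is either heavy on no subinterval of $I$, or heavy on no interval edge-disjoint from $I$.*

*Proof.* Consider the components of the faces outside $Y_1\cup Y_2$, with adjacency across edges not in $K_i$. A component is *exposed* if it is incident to an edge of $K_i$ other than from the left of $I$.

Cutting the sphere along $K_i$ gives a disc. The set $Y_1\cup Y_2$ is connected and touches the boundary of this disc along both bases. It therefore separates the left side of the gap between the bases, if there is one, from the rest of the boundary. So no exposed component contains a left face of $I$.

Let $Y$ be the union of $Y_1$, $Y_2$ and the unexposed components. It is a left set covering $I$. Each dart of $\partial Y$ is a forward dart of $P$ or lies in $\partial Y_1\cup\partial Y_2$. This proves the first part, and also the second when $u\notin Y$.

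Otherwise $u$ lies in an unexposed component $\Pi$. Let $Y'$ be a left set of cost at most $2\tau$ covering an interval edge-disjoint from $I$. Then $Y'\setminus\Pi$ still covers that interval and does not contain $u$. Its new boundary darts are forward darts of $P$ or lie in $\partial Y_1\cup\partial Y_2$. It therefore costs at most $4\tau$, and $u$ is not heavy on the interval. ∎

**Choosing the guards.** Let $J$ be a dyadic interval whose halves meet at $z$. A *candidate* is a face $u\in S_i$ with an interval $[x,y]\subseteq J$, where $x<z<y$, such that $u$ is heavy on $[x,z]$, on $[z,y]$, and on some interval edge-disjoint from $J$. Choose a candidate whose interval is shortest, and let $g(J)$ be its face.

**Partitioning the curve.** Fix $v\in S_i$. The *span* of $v$ is the smallest interval containing the bases of all threats to $v$. The parts of $P$ outside the span are safe. By Claim 7.1, a left set of cost at most $2\tau$ covers the span. Hence every subinterval of the span on which $v$ is not heavy is cheap.

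Split the span into $O(\log n)$ dyadic intervals. Process each interval $J$ recursively, stopping at single edges.

*Case 1: $v$ is not heavy on some half of $J$.* That half is cheap. Recurse on the other half.

*Case 2: $v$ is heavy on both halves, and on no interval edge-disjoint from $J$.* Recurse on both halves. This case does not recur below $J$, since $v$ is heavy on the sibling of each half.

*Case 3: $v$ is heavy on both halves, and on some interval edge-disjoint from $J$.* Then $(v,J)$ is a candidate, so $g=g(J)$ exists. Let $[x,y]$ be its interval. Call a threat to $v$ *unguarded* if it does not enclose $g$. If some half contains the base of no unguarded threat, that half is safe, and we recurse on the other.

Otherwise, apply Claim 7.1 to any two unguarded threats, one based in each half. The face $g$ is heavy outside $J$, so it is heavy on no subinterval of the interval $I$ that they span. Thus $I$ contains neither $[x,z]$ nor $[z,y]$. It follows that every unguarded threat based in a half of $J$ has its base within $[x+1,y-1]$.

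By minimality of $[x,y]$, the face $v$ is not heavy on both $[x+1,z]$ and $[z,y-1]$. Suppose it is not heavy on the first; the other case is symmetric. Then $[x+1,z]$ is cheap, and the rest of the first half is safe. Recurse on the second half.

Each initial dyadic interval branches at most once and so contributes $O(\log n)$ intervals. The total is $O(\log^2n)$. ∎

## 8 The Room Structure (Proof of Lemma 6.2)

All walks in this section lie in the closed disc $F$ and use no link. We describe walks from $p$. Walks to $p$ are handled by exchanging first and last.

Suppose first that $F$ contains neither $s$ nor $t$. The slit misses $F$ or crosses it between two links, which gives $O(L^2)$ possibilities. Every walk then has winding in $\{-1,0,1\}$. For each possibility, start vertex, side, budget and winding, we store the first reachable vertex of the side.

Now let $F$ contain $v\in\{s,t\}$. We build the tables below for both roles of $v$ and for each link through which the slit may leave $F$. Split $S$ recursively, and let

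$$F=R_0\supseteq R_1=S\supset R_2\supset\dots\supset R_k=\{v\}$$

be the pieces containing $v$. Put $R_{k+1}=R_k$. A walk *skirts* a piece $R$ if it uses no inner edge of $R$. Its winding is then the same for all choices of $v\in R$.

An edge between $R$ and the rest of $F$ lies on the fundamental cycle of one of the $O(1)$ border edges of $R$ inside $F$. The tree edges of that cycle lie in $K$ and in the two paths of $T$ that join the ends of the border edge to $K$. Each such path consists of at most two directed paths, possibly trivial. We call these $O(1)$ directed paths the *rails* of $R$. A walk that starts outside $V(R)$ first meets $V(R)$ on a rail.

The next claim shows that only a few windings matter.

**Claim 8.1.** *Assume the hypotheses of Lemma 6.2. Let $W$ be a simple subwalk of $\Gamma$ or a single vertex, and let $W'$ be a walk of length at most $6\lambda$. Suppose that:*

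- *they start at the same vertex, or both start on the boundary of $F$;*
- *both end on the boundary of $F$, or both end in $V(R)$ and skirt $R$.*

*Then $w(W')\le w(W)+c$ for an absolute constant $c$.*

*Proof.* By (1), erasing the loops of $W'$ lowers its winding by $O(1)$ at most. So assume that $W'$ is simple.

Join the two starts, if they differ, by an arc just outside the disc. Join the two ends in the same way, or by an arc through the faces and inner edges of $R$. Each arc crosses the slit at most once, and its interior avoids both walks. If $W$ and $W'$ are disjoint, we obtain a simple closed curve and are done.

Otherwise let $u$ and $u'$ be the first and last vertices of $W'$ on $W$. The parts of the two walks up to $u$, together with the first arc, form a simple closed curve. Their windings therefore differ by at most 2. The same holds for the parts from $u'$ onwards.

Let $\Delta$ be the winding of $W$ up to $u'$ minus its winding up to $u$. The walk along $\Gamma$ from $u'$ to $u$ has winding $-\Delta$ or $1-\Delta$; it is empty if $u=u'$. Together with $W'[u,u']$, it forms a closed walk of length at most $8\lambda$. By (1), $w(W'[u,u'])\le\Delta+O(1)$. Adding the three bounds proves the claim. ∎

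If both walks start and end on the boundary, the conclusion also holds when the ends of $W$ coincide. Indeed, $w(W)\ge-1$, and $W'$ has winding at most 1 once its loops are erased.

**The stored data.** Consider a piece $R_j$, its child $R_{j+1}$, and a vertex $x\in V(R_j)$. For $j=0$ we consider only the additional supported vertices. There are two *targets*: the set $V(R_{j+1})$ and the boundary of $F$.

For each target, consider the walks from $x$ to it that skirt $R_{j+1}$, have length at most $3\lambda$, and have at most $2|V(F)|$ darts. Let $\omega_x$ be their largest winding. For each winding in $[\omega_x-c,\omega_x]$, each budget, and each rail or side, store the first target vertex on it that such a walk reaches.

**Size.** Each vertex has $O(\Lambda)$ entries for each piece containing it. Pieces of equal depth are disjoint, so the total is $O(|S|\Lambda)$.

**Decoding.** Start with $p$, at the largest level $j\le k$ with $p\in V(R_j)$. From each state at level $j<k$, use the entries with target $V(R_{j+1})$ to obtain states at level $j+1$, adding budgets and windings.

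Discard states whose budget exceeds $3\lambda$, and then those whose winding is more than $c$ below the largest at their level. For each rail, budget and winding, keep the first vertex. From every state at every level, output the entries whose target is the boundary. This takes $O(\Lambda)$ time.

**Correctness.** Prepend to $W$ the forward move from $p$, if there is one. Let $a_j$ be the first vertex of this walk in $V(R_j)$. We show by induction that, at each level after the starting one, some state lies on the rail of $a_j$ and no later than $a_j$. It has the winding of the prefix up to $a_j$, and its budget exceeds the length of that prefix by at most $j\delta$. At the starting level, $p$ itself plays this role.

From this state, move forward to $a_j$ and follow the walk to $a_{j+1}$. This continuation skirts $R_{j+1}$, so it is among the walks considered by the table.

Any other walk considered by the table, appended to the walk of the state, is a walk $W'$ as in Claim 8.1. So is the walk of any state at level $j+1$. Compare them with the prefix of $W$ up to $a_{j+1}$, or with the single vertex $a_{j+1}$ if it lies on the initial forward move. The claim shows that the winding we need is neither omitted from the table nor discarded.

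At the last level $j$ that the walk reaches, its remainder skirts $R_{j+1}$. The same argument, with the boundary as target, produces the required tuple. ∎

**Construction time.** Lemma 6.1 and the curve tables remain valid for any fixed family of bubbles. It suffices to use the bubbles occurring in the walks $\Gamma$ of Section 4, one walk for each pair and scale. With this restriction, every step of the construction is a shortest-path computation, a minimum-cut computation or a greedy choice. The total time is polynomial in $n$, $\Lambda$ and $\log M$.
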